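\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\R}{{\cal R}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\sect}[1]{\bigskip\bigskip\centerline{\large\bf #1}\nopagebreak\bigskip}
\newcommand{\sub}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}
\newcommand{\und}[1]{\medskip\noindent\underline{\bf #1}}
\newcommand{\result}[1]{\par\bigskip\noindent\fbox{\parbox{0.96\textwidth}{#1}}\par\bigskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\bf CRITICAL EXPONENTS OF TOPOLOGICAL}
\medskip
\centerline{\large\bf PHASE TRANSITIONS ON ARBITRARY TORI}
\bigskip

\sect{CONTENT}

\noindent
I. Introduction\\
II. Tori with point symmetry and their marginal vortices\\
III. Effective theory, RG equations and the critical exponent\\
IV. Cartan tori of simple groups\\
V. The set of all exponents\\
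VI. Tori of low rank\\
VII. Conclusions\\
VIII. References

\sect{I. Introduction}

A two-dimensional system with order parameter on a circle disorders by the
unbinding of vortices (Berezinskii 1970, Kosterlitz and Thouless 1973). Above
this BKT transition the correlation length obeys
\begin{equation}\label{xi}
\ln(\xi/a)\simeq A\,\tau^{-\nu},\qquad \tau=(T-T_c)/T_c ,
\end{equation}
with $\nu=1/2$ (Kosterlitz 1974). Here $a$ is the short-distance cut-off. For
the square-lattice $XY$ model, (\ref{xi}) is now a theorem (OpenAI 2026).

When the order parameter lies on a torus $\mathbb R^n/L$, the vortex charges
are vectors of the lattice $L$. Two vortices of minimal charge may then fuse
into a third, and this changes $\nu$. Nelson (1978) found $\nu=2/5$ for the
hexagonal lattice. The general problem was studied by Bulgadaev (1981, 1983,
1999a,b).

\und{The existing classification makes two statements:}

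1) a root lattice of type $A,D,E$ with Coxeter number $h$ has $\nu=2/(h+2)$;

2) there are no other classes, and the remaining lattices behave like $\Z^n$.

\medskip
For integral lattices of minimal norm 1 or 2, statement 2) follows from
Witt's theorem (Bulgadaev 1998). Other exponents are known for other kinds of
interaction. Angular forces between dislocations give a value that depends on
their strength (Nelson and Halperin 1979, Young 1979). Current-current
perturbations of WZW models give further values (Itoi and Kato 1997, Itoi and
Mukaida 1999). Itoi and Mukaida also showed how to read $\nu$ from quadratic
renormalization group (RG) equations by linearizing about an incoming ray, and
I use this idea below. The fusion term for a general set of charges is
discussed by Yanagisawa (2021). I know of no earlier exponent outside the list
$2/(h+2)$ for a $\sigma$-model on a torus.

This paper extends statement 1) to all lattices, shows that statement 2) is
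false, and replaces it.

\und{The results are:}

1) For any lattice and any point symmetry,
$\nu=\frac12\bigl(1-\sqrt{\kappa/(\kappa+32)}\bigr)$, where $\kappa$ is an
explicit invariant of the minimal vectors.

2) The exponent is found for the Cartan torus of every compact simple group.
It is irrational for exactly two groups, $SU(6)/\Z_3$ and $E_6/\Z_3$.

3) The exponents of tori fill the whole interval $(0,1/2]$. Those of models
with one stiffness and one fugacity are exactly the $\nu$ in this interval
with $(1-2\nu)^2$ rational.

4) The old list is complete for $n\le3$. The complete list for $n=4$ contains
two intervals along which $\nu$ varies continuously.

\medskip
The physical input is the same as in the earlier RG work: the perturbative
flow equations, and the identification of $\ln\xi$ with the RG time spent at
weak coupling. All later steps are proved, including the irrelevance of
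higher orders. I do not claim a constructive proof for a lattice spin model.

\sect{II. Tori with point symmetry and their marginal vortices}

\sub{1. The models.}

Let $\varphi$ take values in $\mathbb R^n/L$, with action
$$
{\cal S}=2\pi\int d^2x\,\sum_{\mu}Q(\partial_\mu\varphi),
$$
where the stiffness $Q$ is a positive quadratic form. A vortex of charge
$q\in L$ has action $Q(q)\ln(\mbox{size}/a)$, so its scaling dimension is
$Q(q)$. Its core gives it a positive fugacity $y_q$. The point symmetry is a
finite group $\Gamma\subset GL(L)$ which contains $-1$ and preserves $Q$ and
$y$.

The low-temperature phase consists of the invariant forms with $Q(q)>2$ for
all $q\neq0$. This region is locally a polyhedron. A critical trajectory ends
at a form $Q_*$ on its boundary. Write $(\,,)$ for the scalar product of
$Q_*$. The marginal vortices are the minimal vectors
$$
\R=\{q\in L:\ (q,q)=2\}.
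$$
We consider transitions through the interior of a facet. There all the
inequalities $Q(q)\geq2$, $q\in\R$, coincide, that is,
\begin{equation}\label{F}
\mbox{every $\Gamma$-invariant quadratic form is constant on $\R$.}
\end{equation}
This is automatic if $\Gamma$ is irreducible on $\mathbb R^n$ (one stiffness)
or transitive on $\R$ (one fugacity). On faces of higher codimension several
independent dimensions equal 2 at once. Such multicritical points are not
considered.

\sub{2. Two invariants.}

Let $O\subset\R$ be an orbit. The mean of any quadratic form over $O$ equals
the value on $O$ of the $\Gamma$-average of that form. By (\ref{F}) this value
is the same for all orbits. Therefore the tensor
\begin{equation}\label{M}
M=\frac1{|O|}\sum_{p\in O}p\otimes p
\end{equation}
does not depend on $O$. Regard $M$ as a symmetric operator, with $\tr M=2$.
The form $(q,Mq)$ is invariant, so it is constant on $\R$ and equal to its
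mean $\tr M^2$. Define the \emph{effective dimension}
\begin{equation}\label{d}
d=4/\tr M^2\le n .
\end{equation}
If $\Gamma$ is irreducible, $M$ is scalar and $d=n$. For every invariant set
of fugacities we obtain
\begin{equation}\label{screen}
\sum_{p\in\R}y_p^2\,(p,q)^2=\frac4d\sum_{p\in\R}y_p^2,\qquad q\in\R .
\end{equation}

The second invariant is the cubic form
$$
\sigma(u)=\sum_{p+p'+p''=0}u_p\,u_{p'}\,u_{p''},\qquad p,p',p''\in\R,
$$
on the sphere $\sum_{q\in\R}u_q^2=1$ of $\Gamma$-invariant functions. Suppose
$\R$ is one orbit, and let $\theta$ be the number of minimal vectors at the
angle $\pi/3$ from a given one. Then $u_q=|\R|^{-1/2}$ and
$\sigma^2=\theta^2/|\R|$.

\sect{III. Effective theory, RG equations and the critical exponent}

\sub{1. RG equations.}

The vortex gas is equivalent to a sine-Gordon theory (Jos\'e et al.\ 1977,
Wiegmann 1978, Bulgadaev 1981),
$$
{\cal S}_{eff}=\int d^2x\Bigl[\frac1{8\pi}\sum_\mu Q^{-1}(\partial_\mu\chi)
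-\frac1{2\pi a^2}\sum_{q\in\R}y_q\,e^{iq\cdot\chi}\Bigr].
$$
We integrate the second-order term over separations $a<|x|<ae^{dl}$ (see Cardy
1996). The product of the vertices $p$ and $p'$ carries the factor
$|x/a|^{2(p,p')}$. Since $p+p'\in L$, there are three cases.

1) $(p,p')>-1$. The product is integrable and gives irrelevant operators.

2) $(p,p')=-1$. Then $q=p+p'\in\R$, and each ordered pair adds
$\frac12y_py_{p'}\,dl$ to $y_q$.

3) $p'=-p$. The angular average contains
$-\frac14a^4|x|^{-2}\sum_\mu(p\cdot\partial_\mu\chi)^2$. Each $p$ adds
$\frac12y_p^2\,p\otimes p\,dl$ to $Q^{-1}$.

\medskip
Case 1) puts no condition on the angle between $p$ and $p'$. Hence closure
under fusion does not force $\R$ to be a root system. This is the step at
which the earlier classification loses cases.

Put $X=Q_*-Q$ and $\epsilon=|y|+|X|$. Put also $x=X(q)=2-Q(q)$, which is the
same for all $q\in\R$. Then
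\begin{equation}\label{RG}
\begin{aligned}
\frac{dy_q}{dl}&=x\,y_q+\frac12\sum_{p+p'=q}y_p\,y_{p'}+O(|y|^2\epsilon),\\
\frac{dX(v)}{dl}&=\frac12\sum_{p\in\R}y_p^2\,(p,v)^2+O(|y|^2\epsilon).
\end{aligned}
\end{equation}
The remainders contain all higher orders, including the feedback of irrelevant
operators. As usual they are taken to be smooth functions of the couplings.
Also as usual, $\ln(\xi/a)$ is, up to a bounded term, the value of $l$ at
which the fugacities have grown back to a small fixed size.

\sub{2. Radial and angular flow.}

Write $y=ru$ with $|u|=1$, and introduce a new time by $ds=r\,dl$. A prime
denotes $d/ds$. By (\ref{screen}), the system (\ref{RG}) becomes
\begin{equation}\label{blow}
\begin{aligned}
r'&=x+\tfrac12\sigma(u)\,r+O(r\epsilon), &\qquad
x'&=\tfrac2d\,r+O(r\epsilon),\\
u'&=\tfrac16\,{\rm grad}\,\sigma(u)+O(\epsilon), & X'&=O(r),
\end{aligned}
\end{equation}
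where the gradient is taken on the sphere. This vector field is smooth at
$r=0$. The ratios of the fugacities climb the function $\sigma$, so a saddle
of $\sigma$ can be reached only with additional tuning.

From now on a \emph{critical trajectory} is one with $r>0$ and
$(r,X,u)\to(0,0,u_*)$, where $u_*\ge0$ is a nondegenerate local maximum of
$\sigma$. If $\sigma\equiv0$, any $u_*\geq0$ is allowed. If $\R$ is one orbit,
there is no condition on $u$. Degenerate maxima of a nonzero $\sigma$ are
excluded; they do not occur in Sections IV and VI.1.

Put $b=\sigma(u_*)/2$ and $c=2/d$. Define $\lambda,\mu>0$ by
$$
\lambda-\mu=b,\qquad \lambda\mu=c .
$$
The linearization $J$ of (\ref{blow}) at $(0,0,u_*)$ is block triangular. The
$(r,x)$ block has eigenvalues $\lambda$ and $-\mu$. The other components of
$X$ give zero eigenvalues, and $u$ gives nonpositive ones. The eigenvectors
for $\lambda$ and $-\mu$ in the $(r,x)$ block have nonzero $r$-components. By
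the stable manifold theorem, critical trajectories therefore exist for every
such $Q_*$ and $u_*$.

\sub{3. The correlation length.}

\noindent\underline{Step 1: the critical trajectory.}
Its limit is a fixed point of (\ref{blow}), so $s\to\infty$ along it. The ratio
$t=x/r$ satisfies
$$
t'=-(t+\lambda)(t-\mu)+o(1)(1+|t|),\qquad r'/r=t+b+o(1).
$$
Fix $\delta>0$. If $t<-\lambda-\delta$ at a late time, then $t$ reaches
$-\infty$ at finite $s$, which contradicts $r>0$. If $t>-\lambda+\delta$ at a
late time, then $t\to\mu$ and $r'/r\to\lambda$, which contradicts $r\to0$.
Hence $t\to-\lambda$ and $r'/r\to-\mu$.

So $r$ decays exponentially, and so does $X=-\int_s^\infty O(r)\,ds$. The same
holds for $u-u_*$: by nondegeneracy, or, if $\sigma\equiv0$, by integrating
$u'=O(\epsilon)$ from infinity. The terms $o(1)$ above are thus
$O(e^{-\gamma s})$ for some $\gamma>0$. Integrating the equation for $t$
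backwards from infinity gives $t+\lambda=O(e^{-\gamma s})$. Therefore
\begin{equation}\label{r0}
r(s)=r_\infty e^{-\mu s}(1+o(1)),\qquad r_\infty>0 .
\end{equation}

\noindent\underline{Step 2: nearby trajectories.}
Let $Z(s,\tau)=(r,X,u)$ have initial data smooth in $\tau$, and let $Z(s,0)$ be
critical. The Jacobian along $Z(s,0)$ is $J+O(e^{-\gamma s})$. The matrix
$e^{(J-\lambda)s}$ tends to the projector on the top eigenvector of $J$. By
Gronwall's inequality, the propagator of the linearized flow from $s_1$ to $s$
is $O(e^{\lambda(s-s_1)})$. Duhamel's formula then shows that the limit
$$
k=\lim_{s\to\infty}e^{-\lambda s}\,\partial_\tau r(s,0)
$$
exists. It is a nonzero linear function of $\partial_\tau Z(0,0)$. The
condition $k\ne0$ says that the temperature crosses the critical surface
transversally. We assume this and choose the sign of $\tau$ so that $k>0$.

The difference $D=Z(s,\tau)-Z(s,0)$ solves the linearized equation with a
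source $O(|D|^2)$. Fix a small $\eta>0$ and define $S$ by
$\tau e^{\lambda S}=\eta$. For $s\le S$, Duhamel's formula and a continuity
argument give
$$
D=O(\tau e^{\lambda s}),\qquad
D-\tau\,\partial_\tau Z(s,0)=O(\tau^2e^{2\lambda s}).
$$
Together with (\ref{r0}) this yields
\begin{equation}\label{rt}
r(s,\tau)=r_\infty e^{-\mu s}\bigl(1+o(1)\bigr)
+\tau e^{\lambda s}\bigl(k+o(1)+O(\tau e^{\lambda s})\bigr),
\end{equation}
where $o(1)$ refers to $s\to\infty$ and is uniform in $\tau$. For small
$\tau$, it follows that $r$ lies between two positive multiples of
$e^{-\mu s}+\tau e^{\lambda s}$ on $[0,S]$. At $s=S$ it is of the fixed size
$k\eta$.

\medskip
\noindent\underline{Step 3: the RG time.}
We have $\ln(\xi/a)=\int_0^S ds/r+O(1)$. Put $\nu=\mu/(\lambda+\mu)$ and
$s=w-(\lambda+\mu)^{-1}\ln\tau$. By (\ref{rt}) and dominated convergence,
$$
\lim_{\tau\to0}\tau^{\nu}\ln\frac\xi a
=\int_{-\infty}^{\infty}\frac{dw}{r_\infty e^{-\mu w}+ke^{\lambda w}}
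=\frac{\pi\,r_\infty^{\nu-1}k^{-\nu}}{(\lambda+\mu)\sin\pi\nu}.
$$
Finally, $1-2\nu=b/\sqrt{b^2+4c}$. Thus

\result{{\bf Result 1.} For any lattice and point group, the correlation
length obeys (\ref{xi}) with $0<A<\infty$ and
\begin{equation}\label{nu}
\nu=\frac12\left(1-\sqrt{\frac{\kappa}{\kappa+32}}\right),\qquad
\kappa=d\,\sigma(u_*)^2 .
\end{equation}
Higher orders of the RG equations do not change this formula. If $\R$ is one
orbit, then $\kappa=d\,\theta^2/|\R|$.}

For a root lattice, $d=n$, $|\R|=nh$ and $\theta=2h-4$. Then
$\kappa=4(h-2)^2/h$, and (\ref{nu}) gives Bulgadaev's $\nu=2/(h+2)$.

The exponent can also be measured at $T_c$. Step 1 gives $l\simeq1/(\mu r)$
and $x\simeq-\lambda r$, so the running stiffness obeys
\begin{equation}\label{log}
Q(q)-2\simeq\frac{1-\nu}{\nu\,l},\qquad q\in\R .
\end{equation}
For $\nu=1/2$ this is the finite-size law of Weber and Minnhagen (1988).

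\sect{IV. Cartan tori of simple groups}

Let $G$ be a compact connected simple group, not necessarily simply connected.
The charge lattice of its Cartan torus lies between the coroot and the
coweight lattices. We take $\Gamma=\pm W_G$, so $d=n$. These are the models of
Bulgadaev (1999b), where $G$ is the image of the chosen representation. For
simply connected $G$ we recover his table, with $h$ the Coxeter number of the
system of short coroots. It remains to treat the quotients. The lattice data
below are standard (Conway and Sloane 1999, Ch.~4). Here norms are quoted in
the usual coordinates, since $\kappa$ is scale invariant.

\sub{1. Quotients of $SU(N)$.}

For $SU(N)/\Z_m$ with $m>1$, put $j=N/m$. The shortest vectors outside the
root lattice are $\pm W\omega_j$, where $\omega_j$ is a fundamental weight.
They have norm $j(N-j)/N$. Up to sign, their scalar products are $i-j^2/N$
with $0\le i\le j$. Fusion requires a scalar product equal to half the norm.

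1) For $j=1$ this happens only if $N=3$, which gives the hexagonal lattice.

2) For $j=2$ it happens only if $N=6$ and $i=0$. Then $|\R|=30$. Each of the
15 pairs of indices is disjoint from 6 others, so $\theta=6$ and $\kappa=6$.

3) For $(N,j)=(6,3)$ the norm is $3/2$, the products of non-parallel vectors
are $\pm1/2$, and $\theta=0$.

4) For $(N,j)=(8,4)$ and $(9,3)$ the norm is 2. The lattices are $E_7$ and
$E_8$.

5) In all other cases the norm exceeds 2, and $\R$ is the root system
$A_{N-1}$.

\sub{2. The other quotients.}

The groups $SO(2n)$ and $SO(2n+1)$ have the lattice $\Z^n$. The groups
$PSO(2n)$ and $PSp(n)$ have $D_n^*$. Its minimal vectors admit fusion only for
$n=4$, where they form the system $D_4$. The half-spin groups have $D_n^+$,
with $n$ even. For $n=4,6$ its minimal vectors are spinor weights and
$\theta=0$. For $n=8$ it is $E_8$, and for $n\ge10$ we have $\R=D_n$.

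The lattice $E_7^*$ has minimal norm $3/2$ and products $\pm1/2$, so
$\theta=0$. The lattice $E_6^*$ has 54 minimal vectors of norm $4/3$. Each of
the 27 weights has product $1/3$ with 16 others and $-2/3$ with 10 others.
Hence $\theta=10$ and $\kappa=100/9$.

\sub{3. The cases with several fugacities.}

For $PSO(8)$ and $PSp(4)$, the orbits are unions of the three orthogonal
frames of $D_4$. Every fusion involves one vector from each frame. So
$\sigma\propto u_1u_2u_3$, and its only nonnegative local maximum is the
uniform one.

For $A_7\subset E_7$, $A_8\subset E_8$ and $D_8\subset E_8$ there are two
orbits: the roots of the subsystem, with fugacity $y_1$, and the rest, with
fugacity $y_2$. Their fusion terms in (\ref{RG}) are
$$
a_1y_1^2+a_2y_2^2\quad\mbox{and}\quad c_1y_1y_2+c_2y_2^2,
\qquad a_1+a_2=c_1+c_2,\quad a_2>0 .
$$
Here $a_1+2$ is the Coxeter number of the subsystem, and $c_1$ counts its
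roots at the angle $\pi/3$ from a vector of the second orbit. This gives
$(a_1,c_1)=(6,16)$, $(7,18)$ and $(12,28)$. To leading order $z=y_2/y_1$ obeys
$$
dz/dl=y_1\,z\,(1-z)\,(a_2z+c_1-a_1).
$$
Since $c_1>a_1$, the only attractor with $z\geq0$ is $z=1$. So in all five
cases the exponent is that of the full root system. Thus

\result{{\bf Result 2.} The Cartan tori of the simple groups that are not
simply connected have $\nu=1/2$, with the following exceptions.
$$
\begin{array}{|l|l|}\hline
G&\nu\\ \hline
SU(6)/\Z_3&\frac12\bigl(1-\sqrt{3/19}\,\bigr)\approx0.3013\\
E_6/\Z_3&\frac12\bigl(1-5/\sqrt{97}\,\bigr)\approx0.2462\\ \hline
PSU(3)&2/5\\
PSO(8),\ PSp(4)&1/4\\
SU(8)/\Z_2&1/10\\
SU(9)/\Z_3,\ \mbox{half-spin }D_8&1/16\\
\mbox{half-spin }D_n,\ n\ge10&1/n\\
SU(N)/\Z_m,\ N/m\ge3,\ N\ge10&2/(N+2)\\ \hline
\end{array}
$$}

The first two rows are the tori of the 20-dimensional representation of
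$SU(6)$ and of the adjoint representation of $E_6$. So the $A,D,E,Z$
classification fails even within the class of models for which it was stated.

\sect{V. The set of all exponents}

By (\ref{nu}), $\nu$ is a decreasing bijection from $\kappa\in[0,\infty)$ onto
$(0,1/2]$. The circle gives $\kappa=0$. The lattice $A_{N-1}$ gives
$\kappa_N=4(N-2)^2/N$, which is unbounded. We now give two ways to lower
$\kappa$ by a prescribed factor.

\sub{1. Layers with drag.}

Take $m$ copies of $A_{N-1}$, $N\geq3$, with $\Gamma=\pm S_N\times S_m$ and
$$
Q_*(v_1,\dots,v_m)=(1-\rho)\sum_i|v_i|^2+\rho\,\Bigl|\sum_iv_i\Bigr|^2,
\qquad 0\le\rho<\tfrac12 .
$$
A vector with two or more nonzero components has norm at least $4(1-\rho)>2$.
So $\R$ consists of the roots of the separate layers, and it is one orbit. We
have $\theta=2N-4$ and $|\R|=mN(N-1)$. Scalar products between different
layers carry the factor $\rho$, so
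$$
\tr M^2=\frac4{N-1}\cdot\frac{1+(m-1)\rho^2}{m},\qquad
\kappa=\frac{\kappa_N}{1+(m-1)\rho^2}.
$$
Every positive real $\kappa$ arises in this way. The exponent is
\begin{equation}\label{drag}
\nu=\frac12\left(1-\frac{N-2}{\sqrt{(N+2)^2+8N(m-1)\rho^2}}\right).
\end{equation}
It varies continuously with the renormalized drag $\rho$ at $T_c$, although
there are no angular forces.

\sub{2. Tensor products.}

Now let $\Gamma$ be irreducible on $\mathbb R^n$ and transitive on $\R$. Then
$\kappa=n\theta^2/|\R|$ is rational. We show that every positive rational
number occurs.

For $j\geq3$, the lattice $A_j^*$ is generated by unit vectors
$w_0,\dots,w_j$ with sum zero and mutual products $-1/j$. In $L\otimes A_j^*$,
$$
\Bigl|\sum_iv_i\otimes w_i\Bigr|^2=\frac1j\sum_{i<i'}|v_i-v_{i'}|^2 .
$$
If the $v_i\in L$ are not all equal, at least $j$ terms on the right are
nonzero. Exactly $j$ are nonzero only when all the $v_i$ but one coincide. So
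the minimal vectors are the $q\otimes w_i$ with $q\in\R$. (Such splitting of
minimal vectors is a classical subject; see Kitaoka 1993.)

For $i\ne i'$, the product of $q\otimes w_i$ and $q'\otimes w_{i'}$ is at most
$2/j<1$ in modulus. Hence $\theta$ is unchanged, while $|\R|$ is multiplied by
$j+1$ and $n$ by $j$. The group $\Gamma\times S_{j+1}$ is again transitive,
and it is absolutely irreducible if $\Gamma$ is. Therefore
$$
\kappa(L\otimes A_j^*)=\frac j{j+1}\,\kappa(L).
$$
Given a rational $\kappa>0$, choose $N$ with $\kappa_N>\kappa$. Write
$\kappa/\kappa_N=i/j$ with integers $3\le i<j$. The factors telescope, and the
lattice
$$
A_{N-1}\otimes A_i^*\otimes A_{i+1}^*\otimes\dots\otimes A_{j-1}^*
$$
has the required value of $\kappa$.

\sub{3. One stiffness and several fugacities.}

In this case $d=n$. A nondegenerate critical point of $\sigma$ is a
nonsingular solution of polynomial equations with integer coefficients. So
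$\kappa$ is algebraic.

It need not be rational. Let $L$ consist of the integer $3\times3$ matrices
with even row and column sums. Let $\Gamma$ be generated by sign changes of
the entries and by permutations of rows and columns. There are 18 minimal
vectors with one entry $\pm2$, and 144 with entries $\pm1$ at the corners of a
rectangle. Each cell lies in 4 rectangles, and each rectangle shares two cells
with 4 others. The fusion terms of the two orbits are therefore $16y_2^2$ and
$4y_1y_2+8y_2^2$. The attracting ratio is $y_1/y_2=\sqrt5-1$, and it gives
$\kappa=16(13+5\sqrt5)/11$. Thus

\result{{\bf Result 3.}

a) The exponents of all tori form exactly the interval $(0,1/2]$.

b) The exponents of models with one stiffness and one fugacity are exactly the
$\nu\in(0,1/2]$ with $(1-2\nu)^2\in\mathbb Q$. In particular, every rational
number in $(0,1/2]$ occurs.

c) With one stiffness and several fugacities, $\nu$ is algebraic and can lie
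outside the set in b).}

\sect{VI. Tori of low rank}

\sub{1. The complete list for $n\le4$.}

Call a pair $\pm q$ a \emph{line}. Call three lines a \emph{triangle} if they
contain vectors with sum zero. Without triangles $\nu=1/2$, so assume that
$\R$ has one.

The minimal vectors of any form are among those of a perfect form on the same
lattice (Voronoi 1908). In rank 4 the perfect forms are $A_4$ and $D_4$
(Korkine and Zolotareff 1877; see Martinet 2003 for both facts). A lattice of
lower rank can be completed by long orthogonal vectors. So, as a set of lattice
vectors, $\R$ lies in the root system $A_4$ or $D_4$.

If the tensors $q\otimes q$ of the lines of $\R$ are linearly independent,
then (\ref{M}) shows that $\R$ is one orbit. In that case every line lies in
the same number $t\ge1$ of triangles.

\und{Subsets of $A_4$.}
The ten tensors are independent. Lines are the edges of a graph on five
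vertices. For $t=1$ the graph is one triangle or two triangles without a
common edge. For $t=3$ it is complete.

For $t=2$, let the edge 12 have the common neighbours 3 and 4. If 34 were not
an edge, the edges 13 and 23 would both need the vertex 5, and 12 would lie in
three triangles. So $1,2,3,4$ form a complete graph. Any further edge would
create a triangle containing 5 and an edge of this graph, which already lies
in two. Hence $\R=A_3$.

\und{Subsets of $D_4$.}
The 12 lines form three orthogonal frames. The only relations among their
tensors say that the three frame sums are equal. There are 16 triangles, each
with one line from every frame, and two lines from different frames lie in
exactly one triangle.

The numbers $Q_*(q)-2\ge0$ have the same sum over each frame. So either
$\R=D_4$, or $\R$ misses a line in every frame. If $\R=D_4$, then by (\ref{M})
the orbits are unions of frames, and $u_*$ is uniform by Section IV.3.

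Otherwise the tensors are independent. Counting triangles shows that $\R$ has
the same number $j\leq3$ of lines in each frame, and $jt$ triangles. For $j=1$
it is $A_2$. For $j=2$ it is two disjoint triangles ($t=1$) or $A_3$ ($t=2$).
For $j=3$, six triangles remain if the three missing lines form a triangle,
and seven if they do not. The number must be $3t$, so $\R$ is the complement
of a triangle. This configuration of nine lines is unique up to symmetry.

\medskip
For $\R=A_2,A_3,A_4,D_4$, equality of the lengths fixes $Q_*$ on the span of
$\R$. These give $\nu=2/5,\,1/3,\,2/7,\,1/4$. Two configurations remain.

\und{Two disjoint triangles.}
Let $B$ be the matrix of scalar products between orthonormal bases of their
planes. By transitivity, some element of $\Gamma$ preserves both planes and
rotates the first by $2\pi/3$. It commutes with $BB^T$, so $BB^T=\rho^2I$ with
$\rho\geq0$. Then
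$$
|\R|=12,\qquad\theta=2,\qquad d=4/(1+\rho^2).
$$
Take $q$ in the first hexagon. Its projection on the second plane is within
$\pi/6$ of some $q'$ of the second hexagon, so $(q,q')\ge\sqrt3\rho$. Since
$q-q'\notin\R$, we have $(q,q')<1$. Hence $\rho<1/\sqrt3$, and in particular
the two planes span four dimensions.

All these values of $\rho$ occur. Take $L=\Z[e^{2\pi i/3}]^2$ and
$$
Q_*=2|z_1|^2+2|z_2|^2+4\rho\,{\rm Im}(\bar z_1z_2).
$$
Let $\Gamma$ be generated by multiplication by $e^{2\pi i/3}$ and by
$(z_1,z_2)\to(z_2,-z_1)$. Suppose $z_1z_2\ne0$. At $\rho=0$ we have $Q_*\ge4$.
At $\rho=1/\sqrt3$ the form is positive with even values, so $Q_*\ge2$. By
linearity, $Q_*>2$ for $0\le\rho<1/\sqrt3$, and $\R$ is the two hexagons.

\und{Nine lines.}
Take the Cartan torus of $(SU(3)\times SU(3))/\Z_3$. Its charges are the pairs
of weights $(w,w')$ of equal triality, with
$$
Q_*=\tfrac32\bigl[(1+\rho)|w|^2+(1-\rho)|w'|^2\bigr].
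$$
The weights $w_i$ of the triplet have norm $2/3$. So the 18 vectors
$\pm(w_i,w'_j)$ have $Q_*=2$, and the roots have $Q_*=3(1\pm\rho)$. These 18
vectors form $\R$ exactly when $|\rho|<1/3$. They are one orbit of
$\pm S_3\times S_3$, with
$$
|\R|=18,\qquad\theta=4,\qquad d=4/(1+\rho^2).
$$
By uniqueness this is the nine-line configuration. Its nine independent
tensors leave a one-parameter family of forms, which is the family above. The
roots are differences of vectors of $\R$, so the bound on $\rho$ holds in any
lattice with this configuration. Thus

\result{{\bf Result 4.} For $n\le3$ the only exponents are $1/2$, $2/5$ and
$1/3$. For $n=4$ the additional exponents are exactly $2/7$, $1/4$ and the two
families
$$
\nu=\frac12\Bigl(1-\frac1{\sqrt{25+24\rho^2}}\Bigr),\qquad 0\le\rho^2<\frac13,
$$
$$
\nu=\frac12\Bigl(1-\frac1{\sqrt{10+9\rho^2}}\Bigr),\qquad 0\le\rho^2<\frac19 .
$$
They cover approximately $[0.4,\,0.4130)$ and $[0.3419,\,0.3492)$.}

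\sub{2. The smallest exponents in ranks 8 and 24.}

The Leech lattice has $|\R|=196560$ and $\theta=4600$. Its automorphism group
is irreducible and is transitive on $\R$ (Conway and Sloane 1999). By
(\ref{nu}),
$$
\nu_{\rm Leech}=\frac12\Bigl(1-\sqrt{66125/66944}\,\Bigr)\approx0.00307 .
$$
The smallest exponent of a root lattice of rank at most 24 is $1/24$, more
than 13 times larger.

Bertucci and Bonifacio (2026, Theorem 1.1) proved the following bound. For any
lattice of rank 8 or 24, the mean of $\theta^2$ over the minimal vectors,
divided by $|\R|$, is at most $56^2/240$ or $4600^2/196560$, respectively.
These are the values for $E_8$ and the Leech lattice. A lattice of lower rank
can again be completed by long orthogonal vectors. Since $d\le n$, their bound
and (\ref{nu}) give

\result{{\bf Corollary.} Among models with one fugacity, $\nu\ge1/16$ for
$n\le8$ and $\nu\ge\nu_{\rm Leech}$ for $n\le24$. Both bounds are attained.}

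\sect{VII. Conclusions}

1. The exponent of a vortex unbinding transition on a torus is given by
(\ref{nu}). The Coxeter number formula is its restriction to root systems.

2. Root systems do not exhaust the universality classes. Among simple groups,
$SU(6)/\Z_3$ and $E_6/\Z_3$ have irrational exponents.

3. Every number in $(0,1/2]$ is the exponent of some torus. With one stiffness
and one fugacity, the only restriction is $(1-2\nu)^2\in\mathbb Q$.

4. New behaviour starts exactly at rank 4. There $\nu$ can vary continuously,
for instance in two $A_2$ layers coupled by drag. Relation (\ref{log}) allows
this to be tested at $T_c$.

5. It remains open which algebraic numbers occur with one stiffness and
several fugacities, and what the smallest exponent is in a general rank.

\sect{VIII. References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
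\item Berezinskii V.L., Zh. Eksp. Teor. Fiz. {\bf 59} (1970) 907.
\item Bertucci F., Bonifacio J., Bootstrapping Euclidean lattices,
arXiv:2606.13771 (2026).
\item Bulgadaev S.A., Phys. Lett. {\bf 86A} (1981) 213.
\item Bulgadaev S.A., Nucl. Phys. {\bf B224} (1983) 349.
\item Bulgadaev S.A., Niemeier self-dual lattices and topological phase
transitions, hep-th/9811226 (1998).
\item Bulgadaev S.A., BKT phase transitions in two-dimensional systems with
internal symmetries, hep-th/9906091 (1999a).
\item Bulgadaev S.A., Topological phase transitions in two-dimensional systems
with internal symmetries, talk at Dresden, arXiv preprint (July 1999b).
\item Cardy J., Scaling and Renormalization in Statistical Physics, Cambridge
University Press, 1996.
\item Conway J.H., Sloane N.J.A., Sphere Packings, Lattices and Groups, 3rd
ed., Springer, 1999.
\item Itoi C., Kato M.-H., Phys. Rev. {\bf B55} (1997) 8295.
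\item Itoi C., Mukaida H., Phys. Rev. {\bf E60} (1999) 3688; cond-mat/9711308.
\item Jos\'e J.V., Kadanoff L.P., Kirkpatrick S., Nelson D.R., Phys. Rev.
{\bf B16} (1977) 1217.
\item Kitaoka Y., Arithmetic of Quadratic Forms, Cambridge University Press,
1993.
\item Korkine A., Zolotareff G., Math. Ann. {\bf 11} (1877) 242.
\item Kosterlitz J.M., J. Phys. {\bf C7} (1974) 1046.
\item Kosterlitz J.M., Thouless D.J., J. Phys. {\bf C6} (1973) 1181.
\item Martinet J., Perfect Lattices in Euclidean Spaces, Springer, 2003.
\item Nelson D.R., Phys. Rev. {\bf B18} (1978) 2318.
\item Nelson D.R., Halperin B.I., Phys. Rev. {\bf B19} (1979) 2457.
\item OpenAI, Essential singularity of the correlation length in the planar XY
model, preprint, github.com/openai/math (October 2026).
\item Voronoi G., J. Reine Angew. Math. {\bf 133} (1908) 97.
\item Weber H., Minnhagen P., Phys. Rev. {\bf B37} (1988) 5986.
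\item Wiegmann P.B., J. Phys. {\bf C11} (1978) 1583.
\item Yanagisawa T., Renormalization group theory of generalized multi-vertex
sine-Gordon model, arXiv:2101.06020 (2021).
\item Young A.P., Phys. Rev. {\bf B19} (1979) 1855.
\end{list}

\end{document}
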